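# Electromagnetic wormholes of arbitrary topology from smooth isotropic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenleaf, Kurylev, Lassas and Uhlmann reproduced Maxwell's equations on $\mathbb R^3$ with one handle, using a singular anisotropic medium around a specially lined obstacle. We prove that every three-manifold that coincides with $\mathbb R^3$ outside a compact set, orientable or not, can be reproduced to arbitrary accuracy by smooth, positive, scalar, frequency-independent $\varepsilon$ and $\mu$ on all of $\mathbb R^3$. No obstacle, lining or absorption is used. This follows from a complete description of the closure of the set of Maxwell boundary responses, which contains every passive reciprocal response. We also prove that media with $\varepsilon=\mu$ can reproduce a Riemannian manifold if and only if it is orientable.

## 1. Introduction

### 1.1 Previous results

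Greenleaf, Kurylev, Lassas and Uhlmann [8] showed that waves on $\mathbb R^3$ with one orientable handle correspond exactly to waves in a device in $\mathbb R^3$, obtained by blowing up a closed curve. The parameters $\varepsilon=\mu$ of the device are anisotropic and singular, and it contains an obstacle with a soft-and-hard lining.

The most general topological extension I know is due to Balehowsky, Lassas, Pankka and Sirviö [3]. Using the Lickorish–Wallace theorem, they approximate the scalar Helmholtz equation on any closed *orientable* three-manifold by anisotropic devices with reflecting boundaries. Blowing up curves cannot handle non-orientable manifolds, because an orientation-reversing loop can be pushed off any link.

Nonsingular isotropic approximations are known for cloaks. See [9] for scalar waves, and Ghosh–Tarikere [7] for Maxwell's equations at a fixed frequency with absorption.

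Camar-Eddine and Seppecher [4] determined all limits of high-contrast media in static conduction and elasticity. Milton and Seppecher [13] began the corresponding program for Maxwell's equations. They constructed electromagnetic circuits formally, at a fixed frequency, and left open both their justification and the description of all limits. Theorem B below gives that description for boundary responses, as functions of frequency.

### 1.2 Wormholes

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth connected boundary $\Sigma$, and put $\Omega^e=\mathbb R^3\setminus\overline\Omega$. We identify vector fields with 1-forms.

A **medium** is a pair $\varepsilon,\mu$ of bounded, measurable, uniformly positive, real symmetric matrix fields on $\mathbb R^3$, equal to $I$ on $\Omega^e$. It is **ordinary** if $\varepsilon$ and $\mu$ are smooth scalar functions equal to $1$ outside a compact subset of $\Omega$.

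A **wormhole space** is a connected smooth Riemannian three-manifold $M=M_0\cup\Omega^e$, where $M_0$ is compact with boundary $\Sigma$. It carries bounded, measurable, uniformly positive symmetric endomorphisms $\varepsilon$ of 1-forms and $\mu$ of 2-forms, and is Euclidean with $\varepsilon=\mu=I$ near $\overline{\Omega^e}$. We do not assume orientability. We call $M$ **geometric** if $\varepsilon=\mu=I$ everywhere. The manifold of [8] is a wormhole space, since a nonsmooth metric can be absorbed into $\varepsilon,\mu$.

For a wormhole space or a medium, let $L$ be the self-adjoint operator of the form $\int\mu^{-1}du\cdot du$, with form domain $H(\operatorname{curl})$, in the $\varepsilon$-weighted $L^2$ space. A current $J$ in $\Omega^e$, switched on at time $0$, produces in $\Omega^e$ the fields
$$E(t)=-\int_0^t\cos\big((t-\tau)\sqrt L\big)J(\tau)\,d\tau,\qquad H(t)=-\operatorname{curl}\int_0^tE(\tau)\,d\tau. \tag{1}$$
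At frequency $k$ the exterior field is $E=ikR(k)J$, where
$$R(k)=1_{\Omega^e}(L-k^2)^{-1}1_{\Omega^e}.$$
For $k>0$ this means the outgoing limit from $\operatorname{Im}k>0$, which exists by Lemma 6.

**Theorem A.** *Let $M$ be any wormhole space and let $\mathcal K_0\subset(0,\infty)$ be countable. There is a sequence of ordinary media $(\varepsilon_n,\mu_n)$ with both of the following properties.*

1. *For every $J\in L^1_{\rm loc}([0,\infty);L^2(\Omega^e))$, the fields $(E_n,H_n)$ converge to those of $M$ in $L^2(\Omega^e)$, locally uniformly in time.*
2. *For almost every $k>0$, and for every $k\in\mathcal K_0$, the kernel of $R_n(k)-R_M(k)$ tends to zero in $C^\infty(\Omega^e\times\Omega^e)$.*

The convergence in $C^\infty$ is locally uniform convergence of all derivatives.

Unlike the singular device of [8], these devices are approximate. We claim no rate and no bound on the contrast that is uniform in $n$. The local wave speed may exceed that of vacuum, as it must when the wormhole is a shortcut.

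### 1.3 The closure of the set of responses

Let $V=H(\operatorname{curl};\Omega)$, and let $X$ be the real Hilbert space of 1-forms $f$ on $\Sigma$ with $f,df\in H^{-1/2}$. The tangential trace $\gamma$ from either side of $\Sigma$ maps $H(\operatorname{curl})$ boundedly onto $X$. The pairing $\langle h,f\rangle=\int_\Sigma f\wedge h$ identifies $X$ with its dual, and
$$\langle\gamma\alpha,\gamma u\rangle=\int_\Omega(\alpha\cdot\operatorname{curl}u-\operatorname{curl}\alpha\cdot u),\qquad \alpha,u\in V. \tag{2}$$
See [14, Ch. 5] for these facts.

A **response** is a family $Q=(Q_\lambda)_{\lambda>0}$ of lower semicontinuous quadratic forms $X\to[0,\infty]$ satisfying
$$Q_\lambda\le Q_{\lambda'}\le(\lambda'/\lambda)Q_\lambda\qquad(\lambda\le\lambda'). \tag{3}$$
The response of a medium is its Dirichlet-to-Neumann form at $k^2=-\lambda$:
$$Q_\lambda(f)=\min_{\gamma u=f}\mathcal E_\lambda(u),\qquad \mathcal E_\lambda(u)=\int_\Omega\big(\mu^{-1}\operatorname{curl}u\cdot\operatorname{curl}u+\lambda\,\varepsilon u\cdot u\big).$$
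The response of a wormhole space is defined in the same way on $M_0$.

We write $Q^n\to Q$ if Mosco convergence holds for every $\lambda$. That is:

- if $f_n\rightharpoonup f$, then $\liminf Q^n_\lambda(f_n)\ge Q_\lambda(f)$;
- every $f$ has a *recovery sequence* $f_n\to f$ with $\limsup Q^n_\lambda(f_n)\le Q_\lambda(f)$.

A **black box** is a closed subspace $W\subset X\times\mathcal H_1\times\mathcal H_2$, where $\mathcal H_1,\mathcal H_2$ are arbitrary real Hilbert spaces. Its response is
$$Q^W_\lambda(f)=\min\{\lambda\|a\|^2+\|b\|^2:(f,a,b)\in W\},\qquad\min\emptyset=\infty.$$
Thus a black box is an arbitrary linear system with an electric and a magnetic energy. Media and wormhole spaces are black boxes, with $W=\{(\gamma u,\varepsilon^{1/2}u,\mu^{-1/2}du)\}$.

A **circuit** is a response of the form
$$Q_\lambda(f)=\sum_{j=1}^N\frac{\langle h_j,f\rangle^2}{m_j+c_j/\lambda},\qquad h_j\in X,\quad m_j,c_j>0. \tag{4}$$

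Finally, a **passive reciprocal admittance** is a holomorphic family $Y(s)$, $\operatorname{Re}s>0$, of bounded symmetric bilinear forms on the complexification of $X$. We require that, for $f\in X$, the number $Y(s)(f,f)$ has nonnegative real part and is real for real $s$. Such families describe bodies that may be dispersive and absorbing.

**Theorem B.** *For a response $Q$, the following are equivalent:*

- *(a) $Q$ is a limit of responses of ordinary media.*
- *(b) $Q$ is a limit of responses of media.*
- *(c) $Q$ is the response of a black box.*
- *(d) $Q$ is a limit of circuits.*

*These conditions hold for $Q_{s^2}(f)=sY(s)(f,f)$ whenever $Y$ is a passive reciprocal admittance.*

### 1.4 Orientability

Transformation optics applied to a metric produces media with $\varepsilon=\mu$. The next result identifies exactly which manifolds such media can reproduce.

**Theorem C.** *Let $\Omega$ be a ball and $M$ a geometric wormhole space.*

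1. *If $M$ is orientable, Theorem A holds with $\varepsilon_n=\mu_n$.*
2. *If $M$ is not orientable, there is no $k>0$ for which $R_M(k)$ is a limit, even in distributions, of operators $R_n(k)$ of media with $\varepsilon_n=\mu_n$. This includes anisotropic media of unbounded contrast.*

The main new construction is in Section 4. A generic vector field turns any connected region into a resonator with a single mode, and an array of patches couples many such resonators to the same surface.

## 2. Preliminaries

Mosco convergence of $Q_\lambda^n$ is equivalent to strong convergence of the linear contractions
$$g\mapsto\operatorname*{argmin}_f\big(\|f-g\|_X^2+Q^n_\lambda(f)\big)$$
to the corresponding contraction for $Q_\lambda$ [2, Ch. 3]. By (3), it suffices to check rational $\lambda$. Since $X$ is separable, convergence of responses is metrizable. In particular, successive approximations can be combined into one sequence.

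We use three further facts.

**(F1)** An increasing sequence of responses converges to its supremum. This is immediate from weak lower semicontinuity.

**(F2)** Suppose $Q^n_\lambda(f)=\langle\Lambda_nf,f\rangle$ and $Q_\lambda(f)=\langle\Lambda f,f\rangle$ are bounded symmetric forms, and $\Lambda_n\to\Lambda$ strongly. Then Mosco convergence holds. Constant sequences are recovery sequences, and the lower bound follows from
$$Q^n_\lambda(f_n)\ge2\langle\Lambda_nf,f_n\rangle-\langle\Lambda_nf,f\rangle.$$

**(F3)** A finite union of compact smooth arcs in a three-manifold has zero capacity. Thus there are smooth functions $\theta_n$, equal to $1$ near the arcs and supported in any prescribed neighbourhood of them, with $\theta_n\to0$ in $H^1$. If $u$ is smooth near the closure of that neighbourhood, then $\theta_nu\to0$ in $H(\operatorname{curl})$. This is the removability principle used in [8].

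## 3. Black boxes and circuits

The implication (a)⇒(b) in Theorem B is trivial.

**Proof of (b)⇒(c).** Suppose $Q^{W_n}\to Q$, where $W_n\subset X\times\mathcal H_1^n\times\mathcal H_2^n$. Fix a free ultrafilter $\mathcal U$. Let $\mathcal H_i$ be the Hilbert space obtained from bounded sequences $a_n\in\mathcal H_i^n$ with the semi-inner product $\lim_{\mathcal U}(a_n,a_n')$.

Let $W$ be the closure of the space of triples $(f,[a_n],[b_n])$, where $(f_n,a_n,b_n)\in W_n$ is bounded and $f_n\to f$. For these triples, Mosco convergence gives
$$Q_\lambda(f)\le\lambda\|[a_n]\|^2+\|[b_n]\|^2.$$
The inequality extends to $W$ by lower semicontinuity. If $Q_\lambda(f)<\infty$, a recovery sequence together with its minimizers gives equality. Hence $Q=Q^W$. ∎

**Proof of (c)⇒(d).** Let $W^\circ$ be the space of triples $(h,a',b')$ such that
$$\langle h,f\rangle=(a',a)+(b',b)\quad\text{for all }(f,a,b)\in W.$$
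We claim that
$$Q^W_\lambda(f)=\sup_{W^\circ}\big(2\langle h,f\rangle-\lambda^{-1}\|a'\|^2-\|b'\|^2\big). \tag{5}$$
Completing squares gives "$\ge$".

For the converse, convex duality gives $Q^W_\lambda(f)=\sup_h(2\langle h,f\rangle-q(h))$, where
$$q(h)=\sup_W\big(2\langle h,f\rangle-\lambda\|a\|^2-\|b\|^2\big).$$
If $q(h)<\infty$, then $\langle h,f\rangle^2\le q(h)(\lambda\|a\|^2+\|b\|^2)$ on $W$. The Riesz theorem supplies $(h,a',b')\in W^\circ$ with $\lambda^{-1}\|a'\|^2+\|b'\|^2\le q(h)$. This proves (5).

The functions inside the supremum in (5) are continuous in $(\lambda,f)$, which ranges over a separable metric space. By the Lindelöf property, countably many triples $(h_i,a_i',b_i')$ give the same supremum. For $t\in\mathbb R^N$ put
$$c(t)=\Big\|\sum t_ia_i'\Big\|^2+\frac{|t|^2}N,\qquad m(t)=\Big\|\sum t_ib_i'\Big\|^2+\frac{|t|^2}N,$$
$$Q^N_\lambda(f)=\sup_{t\in\mathbb R^N}\Big(2\Big\langle\sum t_ih_i,f\Big\rangle-\frac{c(t)}\lambda-m(t)\Big).$$
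Simultaneous diagonalization of the positive definite forms $c$ and $m$ shows that $Q^N$ is a circuit. Also $Q^N$ increases to $Q^W$, so (F1) applies. ∎

**Admittances satisfy (d).** We follow classical network synthesis. Cauer's form of the Herglotz representation [5] says that a holomorphic function $y$ on $\operatorname{Re}s>0$, with $\operatorname{Re}y\ge0$ and real on the real axis, satisfies
$$s\,y(s)=\int_{[0,1]}\frac{d\sigma(\tau)}{1-\tau+\tau/s^2}$$
for a unique finite positive measure $\sigma$.

Apply this to $Y(s)(f,f)$ to obtain measures $\sigma_f$. By uniqueness and polarization, $f\mapsto\sigma_f(Z)$ is a nonnegative quadratic form for each Borel set $Z$. These forms add up to $Q_1$ over any partition of $[0,1]$. Therefore Riemann sums with nodes in $(0,1)$ converge to $Q_\lambda$ in norm.

Every bounded nonnegative form $\|Tf\|^2$ is the increasing limit of $\sum_{i\le N}(Tf,e_i)^2$, where $(e_i)$ is an orthonormal basis. So each Riemann sum is a limit of circuits, and hence so is $Q$. ∎

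It remains to prove (d)⇒(a). This is the content of Propositions 3 and 4.

## 4. Every circuit is a limit of media

### 4.1 A resonator with one mode

The following lemma adapts the Chow–Rashevskii principle that a function constant along a bracket-generating plane field is constant. The generic condition it uses is that of Martinet [12].

**Lemma 1.** *Let $T\subset\Omega$ be open and connected, and let $\alpha^0\in C^\infty(\overline\Omega;\mathbb R^3)$. There is $\alpha\in C^\infty(\overline\Omega;\mathbb R^3)$, equal to $\alpha^0$ on $\overline\Omega\setminus T$, such that the pairs*
$$(\alpha\cdot\operatorname{curl}\xi,\ \operatorname{curl}\alpha\cdot\xi),\qquad \xi\in C_c^\infty(T;\mathbb R^3),$$
*form a dense subspace of $\{(p,q)\in L^2(T)^2:\int p=\int q\}$.*

**Proof.** *Choice of $\alpha$.* Take $\chi\in C^\infty(\mathbb R^3)$ positive on $T$ and zero elsewhere. Put $\alpha=\alpha^0+\chi\pi$, where $\pi$ is a polynomial vector field of degree at most two. Define
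$$\kappa=\alpha\cdot\operatorname{curl}\alpha,\qquad Z=\{x\in T:\kappa=0,\ \alpha\times\nabla\kappa=0\}.$$
In the space of 2-jets, the condition defining $Z$ is the union of
$$\{\alpha=0\}\quad\text{and}\quad\{\alpha\ne0,\ \kappa=0,\ \nabla\kappa\in\mathbb R\alpha\}.$$
Both are submanifolds of codimension three. For the second, note that $(\alpha,\kappa,\nabla\kappa)$ is a submersion where $\alpha\neq0$. Indeed, if say $\alpha_3\ne0$, its Jacobian with respect to the variables $\alpha,\partial_1\alpha_2,\nabla\partial_1\alpha_2$ is $\alpha_3^4$.

For each $x\in T$, the map from $\pi$ to the 2-jet of $\alpha$ at $x$ is an affine isomorphism. By parametric transversality, $Z$ is a union of two zero-dimensional manifolds for almost every $\pi$. Fix such a $\pi$. Then $Z$ is countable and relatively closed, so $T'=T\setminus Z$ is open, connected and of full measure.

On $T'$ we have $\alpha\ne0$. Moreover, $\{\kappa=0\}\cap T'$ is a smooth surface and so has measure zero.

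*Density.* Integration by parts shows that the pairs satisfy $\int p=\int q$. Suppose $(g,-g')\in L^2(T)^2$ is orthogonal to all of them. We must show that $g$ and $g'$ equal the same constant.

Orthogonality means that $\operatorname{curl}(g\alpha)=g'\operatorname{curl}\alpha$ in distributions, that is,
$$\nabla g\times\alpha=(g'-g)\operatorname{curl}\alpha.$$
Taking the scalar product with $\alpha$ gives $(g'-g)\kappa=0$. Hence $g'=g$ almost everywhere, and $\nabla g=\rho\alpha$ on $T'$ for some distribution $\rho$. Taking the curl gives
$$\nabla\rho\times\alpha=-\rho\operatorname{curl}\alpha.$$
The scalar product with $\alpha$ now gives $\kappa\rho=0$. Differentiating this identity, we obtain
$$\rho\,\nabla\kappa\times\alpha=-\kappa\,\nabla\rho\times\alpha=\kappa\rho\operatorname{curl}\alpha=0.$$
The smooth functions $\kappa$ and $\nabla\kappa\times\alpha$ have no common zero in $T'$. Therefore $\rho=0$, and $g$ is constant. ∎

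### 4.2 Separating the boundary couplings

We would like to use one resonator for each term of (4). However, the $h_j$ cannot in general be approximated by forms with disjoint supports, since that would force $\langle h_i,h_j\rangle=0$. We instead confine their overlaps to patches on which the electric field will be made to vanish.

Let $D$ be the union of the open faces of a smooth triangulation of $\Sigma$. Identify $D$ with a union of disjoint open triangles in $\mathbb R^2$. Let $X_0$ be the space of smooth 1-forms compactly supported in $D$. By (F3) and the density of smooth fields in $V$, the space $X_0$ is dense in $X$.

Fix $N$. For $0\le j\le N$ put
$$I_j=\Big(\frac j{N+1},\frac{j+1}{N+1}\Big)+\mathbb Z.$$
Let $D_n$ be the union of the closed squares of the grid $n^{-1}\mathbb Z^2$ that lie in $D$. Define
$$U_0=\{x\in D_n:nx_1,nx_2\notin\overline{I_0}\},$$
$$U_j=\{x\in D_n:nx\in(I_0\times I_j)\cup(I_j\times I_0)\},\qquad1\le j\le N.$$
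These sets depend on $n$. They are pairwise disjoint finite unions of open rectangles.

**Lemma 2.** *For $f\in X_0$ and $0\le j\le N$ there are forms $f^{j,n}\in X_0$, defined for large $n$, with $f^{j,n}\to f$ in $X$. The form $f^{0,n}$ vanishes on $U_0$. For $j\ge1$, the form $f^{j,n}$ vanishes almost everywhere outside $U_0\cup U_j$.*

**Proof.** Choose a smooth 1-periodic function $\psi_j\ge0$ of mean one, supported in $I_j$. Put
$$\phi(t)=\int_0^t\psi_j(n\tau)\,d\tau,\qquad\Phi(x)=(\phi(x_1),\phi(x_2)),\qquad f^{j,n}=\Phi^*f.$$
Since $|\phi(t)-t|\le1/n$, for large $n$ these forms are supported in a fixed compact subset of $D$, which lies in $D_n$. Explicitly,
$$f^{j,n}=\psi_j(nx_1)(f_1\circ\Phi)\,dx_1+\psi_j(nx_2)(f_2\circ\Phi)\,dx_2,$$
$$df^{j,n}=\psi_j(nx_1)\psi_j(nx_2)\big((\partial_1f_2-\partial_2f_1)\circ\Phi\big)\,dx_1\wedge dx_2.$$
The first formula gives the vanishing properties. Together the formulas show that $f^{j,n}\rightharpoonup f$ and $df^{j,n}\rightharpoonup df$ in $L^2(\Sigma)$. The embedding $L^2(\Sigma)\subset H^{-1/2}(\Sigma)$ is compact, so $f^{j,n}\to f$ in $X$. ∎

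### 4.3 The medium

**Proposition 3.** *Every circuit is a limit of responses of media.*

**Proof.** By (F2), we may assume $h_j\in X_0$ in (4). Write $h_j^n=(h_j)^{j,n}$.

*Geometry.* Fix a thin collar $\Sigma\times[0,r]$ in $\overline\Omega$. Its complement, the *core*, is connected. Fix a large $n$ and put $T_0=U_0\times(0,r)$. There are connected open sets
$$T_j\supset U_j\times(0,r),\qquad 1\le j\le N,$$
such that $T_0,\dots,T_N$ are pairwise disjoint subsets of $\Omega$.

To construct them, choose one point in each rectangle of $U_j\times\{r\}$. Join these points by a finite connected graph that otherwise lies in the core. In dimension three, general position makes the graphs for different $j$ disjoint. Add a sufficiently thin open neighbourhood of the $j$th graph to $U_j\times(0,r)$.

Extend smooth forms from $\Sigma$ by $\mathsf ef=\zeta(t)\,\mathrm{pr}^*f$. Here $\mathrm{pr}$ is the collar projection, $\zeta(0)=1$, and $\zeta$ is smooth and supported in $t<r$. Apply Lemma 1 to $T_j$ and $\mathsf eh_j^n$. This gives $\alpha_j$ with $\gamma\alpha_j=h_j^n$. Both $\alpha_j$ and its curl vanish almost everywhere outside $T_0\cup T_j$.

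*Coefficients.* Let $\beta=n^2\max_j\|\alpha_j\|_V^2$. For $\delta>0$, define on $\Omega$
$$\mu^{-1}=(\delta+\beta1_{T_0})I+\sum_{j=1}^N\frac{|T_j|}{m_j}1_{T_j}\,\alpha_j\otimes\alpha_j,$$
$$\varepsilon=(\delta+\beta1_{T_0})I+\sum_{j=1}^N\frac{|T_j|}{c_j}1_{T_j}\operatorname{curl}\alpha_j\otimes\operatorname{curl}\alpha_j.$$
This is a medium. Denote its response by $Q^{n,\delta}$.

For $u\in V$ put
$$p_j=\alpha_j\cdot\operatorname{curl}u,\qquad q_j=\operatorname{curl}\alpha_j\cdot u,\qquad\ell_j(u)=\int_{T_j}(p_j-q_j).$$
The energy of the medium is
$$\mathcal E_\lambda(u)=\sum_j|T_j|\int_{T_j}\Big(\frac{p_j^2}{m_j}+\frac{\lambda q_j^2}{c_j}\Big)+\int_\Omega(\delta+\beta1_{T_0})\big(|\operatorname{curl}u|^2+\lambda|u|^2\big). \tag{6}$$
Write $z_j=m_j+c_j/\lambda$.

*Lower bound.* Two applications of the Cauchy–Schwarz inequality give
$$\mathcal E_\lambda(u)\ge\sum_j\ell_j(u)^2/z_j. \tag{7}$$
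By (2) and the choice of $\beta$,
$$|\langle h_j^n,\gamma u\rangle-\ell_j(u)|^2\le\|\alpha_j\|_V^2\,\|u\|^2_{H(\operatorname{curl};T_0)}\le\frac{\mathcal E_\lambda(u)}{n^2\min(1,\lambda)}. \tag{8}$$

Let $\delta_n>0$ be arbitrary and let $f_n\rightharpoonup f$. Since $h_j^n\to h_j$ strongly, $\langle h_j^n,f_n\rangle\to\langle h_j,f\rangle$. Apply (7) and (8) to the minimizers with traces $f_n$, along any subsequence with bounded energy. We obtain
$$\liminf Q^{n,\delta_n}_\lambda(f_n)\ge Q_\lambda(f).$$

*Upper bound.* Let $f\in X_0$ and $u^0=\mathsf ef^{0,n}$. This field vanishes on $T_0$, so
$$\ell_j(u^0)=\langle h_j^n,f^{0,n}\rangle=:l_j.$$
Consider the constants
$$\bar p_j=\frac{m_jl_j}{z_j|T_j|},\qquad\bar q_j=-\frac{c_jl_j}{\lambda z_j|T_j|}.$$
They satisfy $\int_{T_j}(\bar p_j-\bar q_j)=l_j$, and they give the $j$th summand of (6) the value $l_j^2/z_j$.

By Lemma 1, we can choose $\xi_j\in C_c^\infty(T_j;\mathbb R^3)$ so that, for $u=u^0+\sum\xi_j$, each pair $(p_j,q_j)$ is arbitrarily close to $(\bar p_j,\bar q_j)$ in $L^2(T_j)^2$. The field $u$ still vanishes on $T_0$ and has trace $f^{0,n}$. Letting $\delta\downarrow0$ with $u$ fixed, and then improving the choice of the $\xi_j$, gives
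$$\lim_{\delta\downarrow0}Q^{n,\delta}_\lambda(f^{0,n})\le\sum_j\frac{\langle h_j^n,f^{0,n}\rangle^2}{z_j}. \tag{9}$$
By Lemma 2, the right side tends to $Q_\lambda(f)$ as $n\to\infty$.

Enumerate the pairs $(f,\lambda)$ with $\lambda$ rational and $f$ in a countable subset of $X_0$ that is dense in $X$. Choose $\delta_n$ so that the bound (9) holds at $\delta=\delta_n$, with error at most $1/n$, for those of the first $n$ pairs for which $f^{0,n}$ is defined. Then every listed pair has a recovery sequence.

Since $Q_\lambda$ is continuous, a diagonal argument gives recovery sequences for all $f\in X$. Hence $Q^{n,\delta_n}\to Q$. ∎

## 5. Smooth isotropic coefficients

We use inverse homogenization, as in [9, 7], through two standard results on H-convergence in a bounded domain.

- **Marino–Spagnolo [11].** Every bounded, measurable, uniformly positive symmetric matrix field is an H-limit of scalar fields with common positive upper and lower bounds.
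- **The div–curl property [15].** Suppose $A_n$ H-converges to $A$. If $w_n\rightharpoonup w$ in $H(\operatorname{curl})$ and $\operatorname{div}(A_nw_n)=0$, then $A_nw_n\rightharpoonup Aw$ in $L^2$.

**Proposition 4.** *The response of any medium is a limit of responses of ordinary media. If $\varepsilon=\mu$, the approximating media can be chosen with $\varepsilon_n=\mu_n$.*

**Proof.** Fix $\lambda$ and $f$. Let $u$ be the minimizer with trace $f$, and put $v=\mu^{-1}\operatorname{curl}u$. Then
$$\operatorname{curl}u=\mu v,\qquad\operatorname{curl}v=-\lambda\varepsilon u,\qquad\gamma u=f. \tag{10}$$
This system has a unique solution in $V\times V$. By (2), the operator of $Q_\lambda$ is $\Lambda f=\gamma v$. By (F2), it suffices in each approximation step to show that $\gamma v_n\to\gamma v$.

First suppose the coefficients converge almost everywhere, with common positive bounds. Coercivity gives
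$$\|u_n-u\|_V\le C\big(\|(\mu_n^{-1}-\mu^{-1})\operatorname{curl}u\|_2+\|(\varepsilon_n-\varepsilon)u\|_2\big)\to0.$$
By (10), also $v_n\to v$ in $V$. We may therefore assume that $\varepsilon=\mu=I$ on a collar of $\Sigma$. For the same reason, it suffices to approximate by measurable scalar coefficients equal to $1$ on that collar, since these can then be mollified.

Choose scalar fields $\varepsilon_n,\mu_n$ that H-converge to $\varepsilon,\mu$ in the core, and set them equal to $1$ on the collar. If $\varepsilon=\mu$, use the same sequence for both. The solutions $u_n,v_n$ are bounded in $V$, and
$$\operatorname{div}(\varepsilon_nu_n)=\operatorname{div}(\mu_nv_n)=0.$$
By the div–curl property, every weak limit solves (10). Thus $w_n=u_n-u\rightharpoonup0$ in $V$.

In the collar, $\operatorname{curl}\operatorname{curl}w_n+\lambda w_n=0$ and $\gamma w_n=0$. In particular $(\lambda-\Delta)w_n=0$, so $w_n\to0$ smoothly on compact subsets of the open collar.

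Test the equation with $\zeta^2w_n$, where $\zeta=1$ near $\Sigma$ and $\zeta=0$ near the core. The term containing $\nabla\zeta$ tends to zero. Hence $w_n$ and $\operatorname{curl}w_n$ tend to zero in $L^2$ near $\Sigma$. By (10), $v_n\to v$ in $H(\operatorname{curl})$ near $\Sigma$, and so $\gamma v_n\to\gamma v$. ∎

This completes the proof of Theorem B.

## 6. Proof of Theorem A

By Theorem B, there are ordinary media whose responses $Q^n$ converge to the response $Q$ of $M$. We show that a subsequence, slightly dilated, has the required properties.

Fix a ball $B\supset\overline\Omega$ and put $A=B\setminus\overline\Omega$. Define the cavity operator $L^B$ like $L$, but on $M_0\cup A$, with the full space $H(\operatorname{curl})$ as form domain. Its spectrum in $(0,\infty)$ consists of isolated eigenvalues of finite multiplicity [16]. The same applies to media.

**Lemma 5.** *For $\lambda>0$ and $J\in L^2(\Omega^e)$, we have $(L_n+\lambda)^{-1}J\to(L+\lambda)^{-1}J$ in $H(\operatorname{curl};\Omega^e)$. The same holds on $A$ for the cavity operators.*

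**Proof.** Let $O$ be $\Omega^e$ or $A$, and take $J$ real. The restriction $u_n$ of the solution to $O$ minimizes
$$\mathcal F_n(w)=\int_O\big(|\operatorname{curl}w|^2+\lambda|w|^2-2J\cdot w\big)+Q^n_\lambda(\gamma w).$$
Define $\mathcal F$ and $u$ similarly using $Q$. The $u_n$ are bounded, so the Mosco lower bound gives $\liminf\mathcal F_n(u_n)\ge\mathcal F(u)$.

Using a bounded right inverse of $\gamma$, lift a recovery sequence for $\gamma u$ to fields $\tilde u_n\to u$. Then $\mathcal F_n(\tilde u_n)\to\mathcal F(u)$. Uniform convexity gives
$$\min(1,\lambda)\|\tilde u_n-u_n\|^2_{H(\operatorname{curl};O)}\le\mathcal F_n(\tilde u_n)-\mathcal F_n(u_n)\to0.\qquad∎$$

### 6.1 The time domain

Fix $J\in L^2(\Omega^e)$. For bounded continuous $\psi$, consider the restrictions
$$\psi(L_n)J\in L^2(\Omega^e),\qquad(1+L_n)^{-1/2}\psi(L_n)J\in H(\operatorname{curl};\Omega^e). \tag{11}$$
Both norms are at most $\|\psi\|_{L^2(\nu_n)}$, where $\nu_n$ is the spectral measure of $J$ for $L_n$.

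By Lemma 5, the first expression converges to its counterpart on $M$ for $\psi(x)=1/(x+\lambda)$. The second does so for $\psi(x)=\sqrt{1+x}/(x+\lambda)$. Each family spans a dense subspace of $C_0([0,\infty))$, by uniqueness of the Stieltjes transform. Hence both expressions converge for all $\psi\in C_0$.

It follows that $\nu_n$ converges vaguely to the spectral measure of $J$ for $L$. All these measures have mass $\|J\|^2$, so they are tight. Therefore (11) converges for bounded continuous $\psi$, uniformly over families that are uniformly bounded and locally equicontinuous.

Apply this to $\cos(t\sqrt x)$ and to $\sqrt{1+x}\,\sin(t\sqrt x)/\sqrt x$, with $t$ in a bounded interval. Formula (1) and dominated convergence in $\tau$ prove part 1.

### 6.2 A gluing identity

We use a cutoff argument familiar from black box scattering [6, Ch. 4]. Put $P=\operatorname{curl}\operatorname{curl}-k^2$. For $k\ne0$, a solution of $Pw=0$ is divergence free and solves the Helmholtz equation.

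Let $M$ and $M'$ be wormhole spaces or media. Let $\Theta(k)$ be the cavity resolvent of $M'$ at $k^2$ minus that of $M$, both restricted to $A$. The resolvents have symmetric kernels, so the kernel of $\Theta$ solves
$$(\Delta_x+\Delta_y+2k^2)\Theta=0. \tag{12}$$
The kernel of $R'(k)-R(k)$ solves the same equation. By ellipticity these kernels are smooth, and their convergence in local Sobolev spaces of negative order implies convergence in $C^\infty$.

Choose $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline\Omega$, and regard it as $1$ on $M_0$. Choose an open set $C\Subset\Omega^e$ containing $\operatorname{supp}\nabla\chi$. For $J\in L^2(C)$ define
$$SJ=\chi J+[P,\chi]RJ,\qquad K=[P,\chi]\,\Theta S.$$
Here $[P,\chi]u=\operatorname{curl}(\nabla\chi\times u)+\nabla\chi\times\operatorname{curl}u$. Thus $SJ$ is a bounded functional on $H(\operatorname{curl})$, supported in a fixed compact subset of $A$.

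For $\operatorname{Im}k>0$ we have
$$R'(I+K)=R+\chi\Theta S\quad\text{on }L^2(C). \tag{13}$$
To prove this, let $u=(L-k^2)^{-1}J$. Then $\chi u$ is the cavity solution on $M$ with source $SJ$. Let $v$ be the cavity solution on $M'$ with that source. On $A$, the difference $w=v-\chi u=\Theta SJ$ solves $Pw=0$. Define
$$\tilde u=v\ \text{ on }M_0',\qquad\tilde u=u+\chi w\ \text{ on }\Omega^e. \tag{14}$$
Near $\Sigma$ we have $\tilde u=v$. Hence $\tilde u$ solves the equation on $M'$ with source $J+[P,\chi]w$, which is (13).

**Lemma 6.** *For every wormhole space or medium, $R(k):L^2(C)\to H(\operatorname{curl};C)$ extends holomorphically across $(0,\infty)$. For a geometric space, the solution on all of $M$ extends as well, in $H_{\rm loc}(\operatorname{curl})$.*

**Proof.** Use (13) with vacuum as $M$ and the given space as $M'$. The explicit vacuum resolvent is holomorphic for $k\ne0$. So $K(k)$ is a meromorphic family of compact operators on $\mathbb C\setminus\{0\}$, with poles of finite rank.

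Take $k=i\tau$ with $\tau\ge1$. Energy estimates show that $S$ is uniformly bounded and that $\|\Theta SJ\|_{L^2(A)}=O(\tau^{-1})\|J\|$. The Caccioppoli inequality for $\tau^2-\Delta$ then gives $\|K(i\tau)\|=O(\tau^{-1})$. By the meromorphic Fredholm theorem [6, App. C], $(I+K)^{-1}$ is meromorphic. By (14), so is the full solution.

By the spectral theorem, a pole at $k_0>0$ is simple, and its residue takes values in the $L^2$ eigenspace at $k_0^2$. Such eigenfunctions vanish on the connected set $\Omega^e$, by Rellich's lemma. Thus the exterior solution has no pole.

In the geometric case these eigenfunctions are eigenforms of the Hodge Laplacian. An eigenform that vanishes on an open subset of a connected manifold vanishes identically [1]. So the full solution has no pole either. ∎

### 6.3 Almost every frequency

For real nonzero $J\in L^2(A)$, put
$$F_n(z)=\big((L_n^B-z)^{-1}J,J\big),\qquad F(z)=\big((L^B-z)^{-1}J,J\big).$$
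By Lemma 5 and Vitali's theorem, $F_n\to F$ in the upper half-plane. These functions have positive imaginary part there. On the real axis they are finite and real outside a countable set.

The functions $b_n=(F_n-i)/(F_n+i)$ and $b=(F-i)/(F+i)$ are therefore bounded by one, with boundary values of modulus one. Poisson kernels span a dense subspace of $L^1(\mathbb R)$, so $b_n\to b$ weak-* on $\mathbb R$. With $d\omega=dz/(\pi(1+z^2))$, it follows that
$$\int_{\mathbb R}|b_n-b|^2d\omega=2-2\operatorname{Re}\int_{\mathbb R} b_n\bar b\,d\omega\to0.$$
Hence $F_n\to F$ in $\omega$-measure.

We next use the classical Kolmogorov–Smirnov estimate. The positive harmonic function $\operatorname{Re}(F_n/i)^{3/4}$ dominates $\cos(3\pi/8)|F_n|^{3/4}$. Since $|F_n(i)|\le\|J\|^2$,
$$\int|F_n|^{3/4}d\omega\le\frac{\|J\|^{3/2}}{\cos(3\pi/8)}.$$
The same holds for $F$. By uniform integrability, $\int|F_n-F|^{1/2}d\omega\to0$. These integrals are also bounded by an absolute constant times $\|J\|$.

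Let $\Theta_n$ be the difference of the cavity resolvents of the $n$th medium and of $M$, regarded as a function of $z=k^2$. Take a real $\theta\in C_c^\infty(A)$. Let $(e_p)_{p\ge1}$ be the real trigonometric orthonormal basis of vector fields on a cube containing $B$, ordered by frequency. Polarization and dominated convergence for the sum give
$$\int\sum_{p,q}(pq)^{-2}\big|(\Theta_n\theta e_p,\theta e_q)\big|^{1/2}d\omega\to0.$$

Along a subsequence, the integrand tends to zero for almost every $z$. For such $z$, the Fourier coefficients of $\theta(x)\Theta_n(x,y)\theta(y)$ are bounded by $o(1)(pq)^4$. This kernel therefore tends to zero in a fixed Sobolev space of negative order.

Take a diagonal subsequence over cutoffs $\theta$ exhausting $A$. By (12), $\Theta_n\to0$ in $C^\infty(A\times A)$ for almost every $k>0$.

Discard also the countably many $k$ for which $k^2$ is a cavity eigenvalue of $M$ or of one of the media. At the remaining $k$, identity (13) holds by Lemma 6, and $\|K_n\|\to0$. Thus
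$$R_n=(R+\chi\Theta_nS)(I+K_n)^{-1}\to R$$
in operator norm on $L^2(C)$, for every $C$. By (12), the kernel of $R_n-R$ tends to zero in $C^\infty$. This proves part 2 for all $k$ in a set $\mathcal K$ of full measure.

### 6.4 Prescribed frequencies

Since $M$ is vacuum near $\Sigma$, we may carry out the preceding construction for a slightly smaller domain $\Omega'\Subset\Omega$. Let $G_n(k)$ and $G(k)$ be the exterior kernels of $R_n(k)$ and $R(k)$ with the vacuum kernel subtracted. By Lemma 6 and (12), they are continuous in $k>0$ with values in $C^\infty$. Fix a metric for that topology.

For $t$ near $1$, the dilated medium $(\varepsilon_n(x/t),\mu_n(x/t))$ is ordinary in $\Omega$. Its subtracted kernel is
$$t^{-1}G_n(tk;x/t,y/t).$$
Almost every $t$ satisfies $t\mathcal K_0\subset\mathcal K$. Choose such numbers $t_\nu\to1$.

Now choose increasing indices $n_\nu$ so that $G_{n_\nu}(t_\nu k)$ is within $1/\nu$ of $G(t_\nu k)$:

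- for the first $\nu$ elements of $\mathcal K_0$;
- for all $k\in(0,\nu)$ outside a set of measure at most $2^{-\nu}$.

By the Borel–Cantelli lemma and the continuity of $G$, the dilated media satisfy part 2 almost everywhere and on $\mathcal K_0$.

They still satisfy part 1. Indeed, space-time dilations are strongly continuous on the spaces involved, and the energy estimate bounds the source-to-field maps independently of the medium. This proves Theorem A. ∎

## 7. Proof of Theorem C

### 7.1 The orientable case

The operations in Proposition 4 and Section 6 preserve the relation $\varepsilon=\mu$. It therefore suffices to approximate the response $Q$ of $(M,g)$ by media satisfying this relation.

As in [3], we use the Lickorish–Wallace theorem [10]. It says that every closed connected orientable three-manifold contains a link whose complement is diffeomorphic to the complement of finitely many disjoint solid tori in $S^3$.

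Apply it to $M\cup\{\infty\}$. Move the link off the closed ball $\overline{\Omega^e}\cup\{\infty\}$, and use the disc theorem to normalize the diffeomorphism near that ball. We obtain a link $\mathcal L\subset\operatorname{int}M_0$, a compact set $\mathcal T\subset\Omega$, and a diffeomorphism
$$\Psi:M\setminus\mathcal L\to\mathbb R^3\setminus\mathcal T$$
equal to the identity near $\overline{\Omega^e}$.

Take cutoffs $\theta_n$ for $\mathcal L$ as in (F3). Let $g_n$ be a smooth metric on $\mathbb R^3$ equal to $\Psi_*g$ on $\Psi(\operatorname{supp}(1-\theta_n))$. Put
$$\varepsilon_n=\mu_n=\sqrt{\det g_n}\;g_n^{-1}.$$
The energy of this medium is $\|dw\|^2_{g_n}+\lambda\|w\|^2_{g_n}$.

Fix $f$ and $\lambda$. Let $u$ be the minimizer on $M_0$ and put $v=*du$. Both are smooth in the interior. We have $*dv=-\lambda u$ and
$$\langle\gamma v,f\rangle=Q_\lambda(f)=\|v\|_g^2+\lambda^{-1}\|dv\|_g^2.$$
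Let $u_n$ and $v_n$ be the push-forwards of $(1-\theta_n)u$ and $(1-\theta_n)v$, extended by zero. Using $u_n$ as a competitor, (F3) gives $\limsup Q^n_\lambda(f)\le Q_\lambda(f)$.

If $f_n\rightharpoonup f$, then (2) and the Cauchy–Schwarz inequality give
$$Q^n_\lambda(f_n)\ge2\langle\gamma v,f_n\rangle-\|v_n\|^2_{g_n}-\lambda^{-1}\|dv_n\|^2_{g_n}.$$
By (F3), the right side tends to $Q_\lambda(f)$. Hence $Q^n\to Q$.

### 7.2 The non-orientable case

For a medium with $\varepsilon=\mu$, the operator $\varepsilon^{-1}\operatorname{curl}$ is self-adjoint in the weighted $L^2$ space, and its square is $L$. Consequently
$$\operatorname{curl}R(k)J=R(k)\operatorname{curl}J,\qquad J\in C_c^\infty(\Omega^e). \tag{15}$$
This identity extends to $k>0$ by Lemma 6, and it passes to distributional limits. Suppose it holds for $M$ at some $k>0$.

Choose a small ball $B_1\Subset\Omega^e$ and a current $J\in C_c^\infty(B_1)$ with
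$$\int J\cdot(e^{ikx_3},0,0)\,dx\ne0. \tag{16}$$
Let $u$ and $v$ be the outgoing solutions on $M$ with sources $J$ and $\operatorname{curl}J$. They exist by Lemma 6.

Lift them to forms $\tilde u,\tilde v$ on the orientation double cover, which is connected because $M$ is not orientable. Orient the cover so that one lift of $\Omega^e$ has the Euclidean orientation. By (15), the form
$$w=\tilde v-*d\tilde u$$
vanishes on that lift.

The complement of the two lifts of $\overline{B_1}$ is connected. On it, $(*d)^2w=k^2w$, so $w$ is a coclosed eigenform of the Hodge Laplacian. By unique continuation [1], $w=0$ there.

The deck transformation preserves $\tilde v$ and reverses the sign of $*d\tilde u$. Hence both vanish on this set. The equation for $u$ then shows that $u=0$ outside $\overline{B_1}$.

Thus $J=Pu$ with $u$ compactly supported in $\Omega^e$. Since $P(e^{ikx_3},0,0)=0$, integration by parts contradicts (16). ∎
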